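\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[B\'ona's symmetries for almost every pattern]{B\'ona's symmetries persist for almost every forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{n,r}(q)$ count the copies of $q$ in all $r$-avoiding permutations of length $n$. B\'ona found many non-trivial equalities among these numbers for $r=132$, and asked whether any exist for other $r$. We prove that his identity holds for almost every $r$, once the operation of appending a new maximum is replaced by insertion into a fixed frame. The proportion of patterns of length $\ell$ without a frame has order exactly $1/\ell$. For almost every simple $r$, almost every $r$-avoiding pattern turns out to share its counting sequence with exponentially many others. We also carry all equalities known for $132$ over to every $r=\lambda\oplus132$, and give exponentially many for every monotone $r$ of length at least three.
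\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Definitions}
A \emph{copy} of a pattern $q$ in a permutation $p$ is a subsequence of $p$ that is order-isomorphic to $q$. If there is none, then $p$ \emph{avoids} $q$. We write $S_{n,r}(q)$ for the number of ways to choose an $r$-avoiding permutation of length $n$ and to color one copy of $q$ in it black.

Two patterns $q$ and $q'$ are \emph{equipopular} for $r$ if $S_{n,r}(q)=S_{n,r}(q')$ for all $n$. Such an equality is \emph{trivial} if both patterns contain $r$, or if a symmetry of the square fixes $r$ and takes $q$ to $q'$.

We identify $p$ with the set of points $(j,p_j)$. The patterns $q\oplus t$ and $q\ominus t$ are obtained by placing $t$ to the right of $q$, and above or below it, respectively. A pattern that is not of the form $q\ominus t$ with $q,t$ non-empty is \emph{skew-indecomposable}. We put $i_u=12\cdots u$.

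An \emph{interval} is a non-empty set of entries with consecutive positions and consecutive values. It is \emph{proper} if it is not the whole permutation. A permutation of length at least four is \emph{simple} if all its proper intervals are singletons. The proportion of simple permutations among those of length $\ell$ tends to $e^{-2}$ \cite{aak}.

\subsection{Earlier Results}
The main theorem of B\'ona \cite{bona} states that
\begin{equation}\label{bona}
S_{n,132}((q\ominus t)\oplus i_u)=S_{n,132}((q\oplus i_u)\ominus t)
\end{equation}
whenever $q$ and $t$ end in their largest entries.

The case $r=132$ has since been settled. A non-empty 132-avoiding pattern can be written uniquely as
\begin{equation}\label{dec}
q=(q_1\oplus1)\ominus\cdots\ominus(q_m\oplus1),
\end{equation}
where the $q_j$ may be empty. Its \emph{spine structure} is the partition made of the part $m$ and the spine structures of the non-empty $q_j$. Rudolph \cite{rudolph} proved that patterns with the same spine structure are equipopular for 132, and Chua and Sankar \cite{chua} proved the converse. Inequalities between the numbers $S_{n,132}(q)$ appear in \cite{aisbett,absence}.

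Homberger \cite{homberger} treated patterns of length three in 123-avoiding permutations. Albert, Homberger and Pantone \cite{ahp} classified the equipopular patterns in separable permutations, which are defined by two forbidden patterns. B\'ona asked in \cite{bona} whether non-trivial equalities occur for single forbidden patterns $r$ other than 132. We know of no published example in which $r$ has length four or more.

\subsection{An Outline of the Paper}
We answer that question affirmatively for almost all $r$. Section \ref{explicit} begins with two explicit families, $r=\lambda\oplus132$ and $r=\lambda\oplus123\oplus\mu$, where $\lambda$ and $\mu$ are arbitrary. These include 1243 and 1234.

To describe the main result, write $\fr q=q\oplus1$, and let $\fr q^u$ be the result of applying this operation $u$ times. With $\fr q$ in place of $q$, formula (\ref{bona}) is the case $r=132$ of
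\begin{equation}\label{main}
S_{n,r}\bigl(\fr{\fr q\ominus t}^u\bigr)=S_{n,r}\bigl(\fr q^{u+1}\ominus t\bigr).
\end{equation}
In Section \ref{product}, we prove (\ref{main}), and the analogue of Rudolph's theorem, when $\fr q$ is the result of inserting $q$ into what we call a frame for $r$. In Section \ref{generic}, we construct a frame for all but a proportion $O(1/\ell)$ of the patterns $r$ of length $\ell$, and show that this bound cannot be improved. For these $r$, formula (\ref{main}) holds for all non-monotone $q$ and all $t$ (Theorem \ref{mainthm}). Section \ref{common} shows that for almost every simple $r$, nearly all $r$-avoiding patterns take part in non-trivial equalities.

\section{Two Explicit Families}\label{explicit}
In this section, $\lambda$ and $\mu$ are arbitrary, possibly empty, patterns.

\subsection{Patterns That End in 132}
We start with a standard fact.

\begin{lemma}\label{below}
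Let $e$ be an entry of a 132-avoiding permutation, and let $D$ be the set of entries to the left of and below $e$. Then $D\cup\{e\}$ is an interval. Replacing $D$ by any 132-avoiding permutation, of any length, gives a 132-avoiding permutation.
\end{lemma}

\begin{proof}
Let $z\in D$. An entry outside $D$ that lies between $z$ and $e$ in position or in value would form a 132-pattern with them. So $D\cup\{e\}$ is an interval. A copy of 132 created by the replacement would have exactly two entries in this interval, and they would play the roles of 3 and 2. But then its first entry would be to the left of and below $e$, and so in the interval as well.
\end{proof}

Define
\[F(q)=\lambda\oplus\bigl(21\ominus(q\oplus1)\ominus21\bigr).\]
The next proof works in the region above and to the right of a copy of $\lambda$, an idea familiar from the study of Wilf-equivalence \cite{bw}.

\begin{theorem}\label{transfer}
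Let $r=\lambda\oplus132$. There are integers $K(n,m)\geq0$ such that for all $n$ and all non-empty patterns $q$,
\[S_{n,r}(F(q))=\sum_m K(n,m)\,S_{m,132}(q).\]
Moreover, $K(n,m)=0$ if $n<m+|\lambda|+5$, and $K(m+|\lambda|+5,m)=1$.
\end{theorem}

\begin{proof}
Let $p$ be an $r$-avoiding permutation with a black copy of $\lambda\oplus(21\ominus1\ominus21)$. Let $e$ be the black entry between the two black copies of 21. Let $Q$ be the set of entries above and to the right of the black $\lambda$, so $Q$ avoids 132. Let $D$ be the set of entries of $Q$ to the left of and below $e$. By Lemma \ref{below}, $D\cup\{e\}$ is an interval of $Q$. Therefore, extending the black entries to a copy of $F(q)$, in the indicated roles, amounts to choosing a copy of $q$ in $D$.

Rearrange the entries of $D$ among their own positions into any 132-avoiding pattern. We claim that the result $p'$ avoids $r$. Suppose that $p'$ has a copy of $r$, and let $z$ be the first entry of its 132-part. By Lemma \ref{below}, $Q$ still avoids 132, so $z\notin Q$. The $\lambda$-part of the copy is to the left of and below $z$, so it is also outside $Q$. As $p$ avoids $r$, the copy uses an entry of $D$, which must then be above and to the right of $z$.

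Since $z\notin Q$, the entry $z$ is to the left of all of $Q$, or below all of $Q$. In the first case, the first black 21 is above and to the right of $z$. In the second case, the second black 21 is. Using that 21 as the last two entries, we get a copy of $r$ disjoint from $D$. This is a copy in $p$, a contradiction.

So $D$ ranges freely over the 132-avoiding patterns of its length. The formula follows, where $K(n,m)$ counts the colored permutations $p$ of length $n$ in which $D$ has pattern $i_m$. The unique shortest such permutation is $F(i_m)$, which avoids $r$ since $21\ominus i_{m+1}\ominus21$ avoids 132.
\end{proof}

The matrix $K$ is triangular with unit diagonal, after a shift. Hence the results of \cite{chua,rudolph} give the following.

\begin{corollary}
Let $q$ and $q'$ be non-empty and avoid 132. Then $F(q)$ and $F(q')$ are equipopular for $\lambda\oplus132$ if and only if $q$ and $q'$ have the same spine structure.
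\end{corollary}

As $K\geq0$, inequalities valid for all $n$ carry over too. A symmetry that fixes $\lambda\oplus132$ preserves the number of inversions, so the images of the pairs in (\ref{bona}) are non-trivial whenever $q$ and $t$ avoid 132.

\begin{example}
The pair 213, 231 gives
\[S_{n,1243}(198546732)=S_{n,1243}(198564732).\]
\end{example}

\subsection{Monotone Patterns and Their Relatives}
For a word $w$ over $\{L,H\}$, let $\pi(w)$ be the permutation whose entries in the $L$-positions decrease, whose entries in the $H$-positions decrease, and in which the former are all smaller than the latter. Put
\[q_w=\lambda\oplus\pi(LH\,w\,LH)\oplus\mu.\]
The middle summand avoids 123, so $q_w$ avoids $\lambda\oplus123\oplus\mu$.

\begin{theorem}\label{shuffle}
Let $r=\lambda\oplus123\oplus\mu$. If $w'$ is a rearrangement of $w$, then $q_w$ and $q_{w'}$ are equipopular for $r$.
\end{theorem}

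\begin{proof}
Let $p$ be an $r$-avoiding permutation with a black copy of $\lambda\oplus\pi(LHLH)\oplus\mu$. Let $a,b,c,d$ be the black entries of the middle summand, from left to right, so $c<a<d<b$. Call the positions between $b$ and $c$ the \emph{strip}.

No copy of 123 lies between the black $\lambda$ and the black $\mu$ in both position and value. So the strip has no entry with value between $a$ and $d$. Its entries fall into four \emph{zones}: below $c$, between $c$ and $a$, between $d$ and $b$, and above $b$. Both middle zones are decreasing, since an increasing pair would form a 123 with $d$ or with $a$.

Rearrange the strip, keeping the order within each zone. We claim that the result avoids $r$. If not, take a copy of $r$ with as few entries in the strip as possible, and let $z_1z_2z_3$ be its 123-part. This copy meets two zones, or it would be a copy in $p$. So for some $j$ it has strip entries on both sides of the value $v_j$, where
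\[v_1=c-\tfrac12,\qquad v_2=a+\tfrac12,\qquad v_3=b+\tfrac12.\]
The black entries to the left of the strip and below $v_j$ contain $\lambda\oplus i_{j-1}$. Those to the right of the strip and above $v_j$ contain $i_{3-j}\oplus\mu$.

If $z_j<v_j$, then some strip entry of the copy is larger than $z_j$, and so comes after $z_j$. We may therefore replace everything after $z_j$ by the black $i_{3-j}\oplus\mu$. If $z_j>v_j$, we similarly replace everything before $z_j$ by the black $\lambda\oplus i_{j-1}$. Either way, we get a copy of $r$ with fewer entries in the strip. This proves the claim.

Now group together the colored permutations that differ only in how the two middle zones are interleaved on their own positions. If these zones have $A$ and $B$ entries, then the group corresponds to the set of all words with $A$ letters $L$ and $B$ letters $H$. Extending the black entries to a copy of $q_w$ means choosing a subsequence equal to $w$. If $w$ has length $k$ and has $h$ letters $L$, then the group contributes
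\[\binom{A+B}{k}\binom{A+B-k}{A-h}\]
to $S_{n,r}(q_w)$. This does not depend on the order of the letters of $w$.
\end{proof}

So for these $r$, there are families of $2^{k-O(\log k)}$ equipopular $r$-avoiding patterns of length $k$.

\begin{example}
We have $S_{n,1234}(1473625)=S_{n,1234}(1476325)$.
\end{example}

\section{Generating Functions and Frames}\label{product}

\subsection{A Product Formula}
Fix a pattern $r$ of length at least three, and let $P_q(x)=\sum_nS_{n,r}(q)x^n$. Factorizations of such series were found for 132 in \cite{chua} and for separable permutations in \cite{ahp}. We now give one that does not require any knowledge of the series themselves.

A \emph{pointed} pattern $\sigma$ is a pattern with one distinguished entry. We write $\sigma[q]$ for the result of \emph{inflating} that entry, that is, of replacing it by an interval with pattern $q$.

The \emph{closure} of a set $J$ of entries is the smallest interval containing $J$. An entry outside $J$ \emph{separates} $J$ if it lies between two entries of $J$ in position or in value. The closure is obtained by adding separating entries one at a time until none is left.

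\begin{definition}
A pointed pattern $\sigma$ \emph{locks} $q$ if, in every $r$-avoiding permutation with a black copy of $\sigma[q]$, the closure of the $q$-part contains no other black entry. A pattern is \emph{rich} if it contains the pattern of every proper interval of $r$.
\end{definition}

If $r$ is simple, then all non-empty patterns are rich.

\begin{lemma}\label{mult}
For every pointed pattern $\sigma$, there is a power series $M_\sigma$ such that
\[P_{\sigma[q]}=M_\sigma P_q\]
for all rich patterns $q$ locked by $\sigma$. If $r$ is simple, then $M_\sigma=P_\sigma/P_1$.
\end{lemma}

\begin{proof}
Let $p$ avoid $r$ and have a black copy of $\sigma[q]$, and let $J$ be the closure of the $q$-part. Contracting $J$ to one pointed black entry gives a permutation $\pi$ with a black copy of $\sigma$, and $p=\pi[J]$.

A copy of $r$ in $\pi[J]$ is either disjoint from $J$, or meets it in an interval of $r$. Since $J$ is rich, it follows that $\pi[J]$ avoids $r$ if and only if
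\begin{enumerate}
\item $J$ avoids $r$, and
\item $\pi[I]$ avoids $r$ for every proper interval $I$ of $r$.
\end{enumerate}
Let $T_q$ count, by length, the $r$-avoiding permutations $J$ with a black copy of $q$ whose closure is all of $J$. Let $K_\sigma$ count, by length minus one, the permutations $\pi$ with a black copy of $\sigma$ that satisfy the second condition. Every such pair $(\pi,J)$ arises from exactly one $p$, so $P_{\sigma[q]}=K_\sigma T_q$.

The one-entry pattern locks everything, so $P_q=K_1T_q$. As $K_1(0)=1$, we can take $M_\sigma=K_\sigma/K_1$. If $r$ is simple, then $K_\sigma=P_\sigma/x$.
\end{proof}

Intervals that cannot be broken in a permutation class were studied by Albert, Atkinson, Homberger and Pantone \cite{aahp} as witnesses to deflatability. The lock in the next example is theirs.

\begin{example}\label{small}
Let $r=251364$, which is simple, and let $\sigma=2416375$, pointed at 3. No entry of $\sigma$ is in three inversions, so $\sigma$ avoids $r$.

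To see that $\sigma$ locks 12, name the other black entries by their values in $\sigma$. Let $Z$ be the rectangle between 6 and 7 in position, and between 2 and 4 in value. Grow the closure one entry at a time. The current set $J$ stays skew-indecomposable, so an entry $z$ that separates $J$ separates an increasing pair $ab$ in $J$. Suppose that $J\subseteq Z$. If $z$ is above, below, to the left of, or to the right of $Z$, then
\[241azb,\qquad 26zb75,\qquad z6ab75,\qquad\text{or}\qquad 241a7z,\]
respectively, is a copy of $r$. So the closure stays in $Z$.

It follows that $\sigma\ominus\sigma$, pointed in either summand, locks 12. Lemma \ref{mult} now gives
\[S_{n,251364}(25173486\ominus2416375)=S_{n,251364}(2416375\ominus25173486).\]
This is non-trivial, since the only non-identity symmetry fixing $r$ is the reflection in the antidiagonal, which fixes both patterns.
\end{example}

\subsection{Frames}

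\begin{definition}
A \emph{frame} for $r$ is a pointed pattern $\omega$, with an entry above and to the right of the pointed one, such that for every non-empty $r$-avoiding $q$, the pattern $\omega[q]$ avoids $r$, and $\omega$ locks $q$. Given a frame, we write $\fr q=\omega[q]$.
\end{definition}

By Lemma \ref{below}, the pattern 12 pointed at 1 is a frame for 132, and then $\fr q=q\oplus1$.

Given a frame and a rich pattern $\alpha$, we define a map $\Phi$ on 132-avoiding patterns. Let $\Phi(\emptyset)=\alpha$, and for $q$ as in (\ref{dec}), let
\[\Phi(q)=\fr{\Phi(q_1)}\ominus\cdots\ominus\fr{\Phi(q_m)}.\]

\begin{theorem}\label{framed}
Let $r$ have a frame $\omega$. Then (\ref{main}) holds for all rich $q$, all $t$, and all $n,u\geq1$. Furthermore, if two 132-avoiding patterns have the same spine structure, then their images under $\Phi$ are equipopular for $r$.
\end{theorem}

\begin{proof}
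For all patterns $s$ and $t$, possibly empty, the pointed pattern $s\ominus\omega\ominus t$ locks every $q$. Indeed, let $f$ be a black entry of $\omega$ above and to the right of the $q$-part. The closure contains no black entry of $\omega$ outside the $q$-part. If it contained a black entry of $s$ or of $t$, then it would contain $f$.

By Lemma \ref{mult}, both sides of (\ref{main}) therefore have the generating function $M_\omega^u\,M_{\omega\ominus t}\,P_q$.

Next, let $s_1,\ldots,s_m$ be rich and avoid $r$. By Lemma \ref{mult}, the ratio
\[W_m=\frac{P_{\fr{s_1}\ominus\cdots\ominus\fr{s_m}}}{P_{s_1}\cdots P_{s_m}}\]
does not change when one $s_j$ is changed, so it depends only on $m$. With the denominator cleared, this identity also holds when some $s_j$ contains $r$. By induction, if $q$ has spine structure $(m_1,\ldots,m_h)$, then
\[P_{\Phi(q)}=W_{m_1}\cdots W_{m_h}\,P_\alpha^{\,|q|+1-h}.\qedhere\]
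\end{proof}

For $r=132$, Lemma \ref{below} shows directly that $P_{(q\oplus1)\ominus t}/P_q$ is the same for all 132-avoiding $q$, rich or not, and even empty. So in that case the same proof gives all of (\ref{bona}).

\section{A Generalization to Almost All Patterns}\label{generic}
We will build a frame from eight almost complete copies of $r$. Geneson \cite{geneson} used almost complete copies of a random pattern in a similar spirit, for a saturation problem on 0-1 matrices.

\subsection{Good Patterns}
Let $r=r_1\cdots r_\ell$, and let $\pos(v)$ be the position of the entry $v$. An entry is \emph{isolated} if no other entry is within 20 of it in both position and value. A list of numbers is \emph{spread} if any two of its terms differ by at least 50.

\begin{definition}
A pattern $r$ of length $\ell\geq200$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Every proper interval has at most two entries.
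\item[(G2)] If a set of entries is a union of at most four runs of consecutive positions, and also of at most four runs of consecutive values, then its size is at most 20 or at least $\ell-20$.
\item[(G3)] For some $j$ with $r_{j+2}<r_j<r_{j+1}$, the lists
\[(1,r_{j-1},r_j,r_{j+1},r_{j+2},\ell),\quad (1,j,\pos(r_j-1),\pos(r_j+1),\ell)\]
are spread, and the entries $r_{j-1}$, $r_{j+2}$, $r_j-1$, $r_j+1$ are isolated.
\item[(G4)] For $h=\pos(\ell)$, the lists $(1,h,\pos(\ell-1),\ell)$ and $(1,r_{h-1},r_{h+1},\ell)$ are spread, and the entries $r_{h-1}$, $r_{h+1}$, $\ell-1$ are isolated.
\end{enumerate}
\end{definition}

\begin{lemma}\label{good}
A uniformly random pattern of length $\ell$ is good with probability $1-O(1/\ell)$.
\end{lemma}

\begin{proof}
The expected number of intervals of size $s$ is $(\ell-s+1)^2/\binom\ell s$. This is $O(1/\ell)$ for $s=3$ and $s=\ell-1$, and $O(1/\ell^2)$ uniformly for $s$ in between. So (G1) fails with probability $O(1/\ell)$.

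There are at most $(\ell+1)^8$ unions of at most four runs. So (G2) fails with probability at most $(\ell+1)^{16}/\binom\ell{21}=O(1/\ell)$.

For (G3), fix $j$ with $51\leq j\leq\ell-50$. Reveal $r_{j-1},\ldots,r_{j+2}$, and then $\pos(r_j\pm1)$. Each of these is uniform on at least $\ell-5$ possibilities, of which $O(1)$ prevent the lists from being spread. If the lists are spread, then no two revealed entries are within 20 of each other in both coordinates. Each of the $O(1)$ locations near them holds an unrevealed entry with probability at most $1/(\ell-6)$. Thus $j$ fails the spread and isolation conditions with probability $O(1/\ell)$. The same argument, starting by revealing $h$ and $\pos(\ell-1)$, handles (G4).

The expected number of failing $j$ is $O(1)$. By Markov's inequality, fewer than $\ell/40$ fail, with probability $1-O(1/\ell)$. On the other hand, $\lfloor\ell/3\rfloor$ disjoint triples of consecutive entries have pattern 231 independently, each with probability $1/6$. By Chebyshev's inequality, more than $\ell/40$ of them do, with probability $1-O(1/\ell)$. When both events occur, (G3) holds.
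\end{proof}

\subsection{The Construction}
From a good pattern $r$, we make three sets of points in the plane. We first give each point integer \emph{nominal} coordinates.
\begin{itemize}
\item The set $A$ has a point representing each entry $r_i$ with $i\neq j,j+1$. Its abscissa is $-4$ if $i<j$, is $2$ if $i=j+2$, and is $5$ if $i>j+2$. Its ordinate is $-5$ if $r_i<r_j-1$, is $-3$ if $r_i=r_j-1$, is $3$ if $r_j<r_i<r_{j+1}$, and is $7$ if $r_i>r_{j+1}$.
\item The set $B$ has a point representing each entry $r_i$ with $i\neq h$. This point is at $(-3,6)$ if $i<h$, and at $(3,6)$ if $i>h$.
\item The set $C$ consists of one point, at $(-1,5)$.
\end{itemize}

Assume from now on that all four rotations of $r$ are good. For $e=0,1,2,3$, turn $r$ clockwise by $e$ right angles, make the three sets, and turn them counterclockwise about the origin by $e$ right angles. We get twelve \emph{parts}, whose nominal locations are as follows.
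\[\begin{array}{c|l|c|c}
e&\text{first part}&\text{second part}&\text{third part}\\ \hline
0&\{-4,5\}\times\{-5,-3,3,7\},\ (2,-5)&(\pm3,6)&(-1,5)\\
1&\{-7,-3,3,5\}\times\{-4,5\},\ (5,2)&(-6,\pm3)&(-5,-1)\\
2&\{-5,4\}\times\{-7,-3,3,5\},\ (-2,5)&(\pm3,-6)&(1,-5)\\
3&\{-5,-3,3,7\}\times\{-5,4\},\ (-5,-2)&(6,\pm3)&(5,1)
\end{array}\]
We keep the names $A,B,C$ for the parts with $e=0$.

Now change every coordinate by less than $1/10$, so that all abscissas are distinct, all ordinates are distinct, and two conditions hold.
\begin{itemize}
\item The points of each part are in the same relative order as the entries they represent.
\item If two points of a part have the same nominal abscissa, then no point of another part lies between them horizontally, and similarly for ordinates.
\end{itemize}
The first is possible since nominal coordinates are weakly increasing in position and in value. For the second, give the twelve parts disjoint ranges of perturbations.

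Let $\Omega$ be the union of the parts, and let $\omega$ be the pattern of $\Omega\cup\{(0,0)\}$, pointed at the origin. It has length $8\ell-7$. The table shows the following about the nominal location $(x,y)$ of a point of $\Omega$.
\begin{enumerate}
\item[(a)] If $|y|\leq3$ and $-4\leq x\leq2$, then $x=-4$ and the point is in $A$.
\item[(b)] If $0\leq x\leq2$, then $y=-5$.
\item[(c)] If $|x|\leq3$ and $y\geq6$, then the point is in $B$.
\item[(d)] If $|x|\leq1$ or $|y|\leq1$, then the point forms a one-point part.
\end{enumerate}

\begin{lemma}\label{lock}
The pointed pattern $\omega$ locks every non-empty pattern $q$.
\end{lemma}

\begin{proof}
Take an $r$-avoiding permutation with a black copy of $\omega[q]$. Rescale the axes monotonically so that the black entries outside the $q$-part are the points of $\Omega$. Let $Z$ be the open rectangle, close to $(-1,1)^2$, whose sides lie on lines through the four one-point parts. It contains the $q$-part. By (d), no point of $\Omega$ lies in the horizontal or the vertical band through $Z$.

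It suffices to show that if $J\subseteq Z$ and $z$ separates $J$, then $z\in Z$. Otherwise, $z=(x,y)$ lies in one of the four arms of the cross formed by these bands. We rule out three possibilities.
\begin{enumerate}
\item If $z$ is in the upper arm and $y>6.5$, then $B\cup\{z\}$ is a copy of $r$.
\item If $z$ is in the upper arm and $3.5\leq y\leq6.5$, then some $a\in J$ is to the left of $z$. So $A\cup\{a,z\}$ is a copy of $r$, with $a$ and $z$ in the roles of $r_j$ and $r_{j+1}$.
\item If $z$ is in the left arm and $x\geq-3.5$, then $A\cup\{z\}\cup C$ is a copy of $r$, with $z$ and the point of $C$ in those two roles.
\end{enumerate}
These three regions and their rotations cover all four arms.
\end{proof}

\begin{lemma}\label{avoid}
If $q$ avoids $r$, then so does $\omega[q]$.
\end{lemma}

\begin{proof}
Draw $q$ as a set $Q$ of points within $1/10$ of the origin, with nominal location $(0,0)$. Suppose that $\psi$ maps the entries of $r$ onto a copy of $r$ in $\Omega\cup Q$.

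The set $\psi^{-1}(Q)$ is empty or a proper interval, so it has at most two entries by (G1). Each part has at most four nominal abscissas and at most four nominal ordinates, so (G2) applies to its preimage. Since $\ell>8\cdot20+4+2$, some part $X$ receives at least $\ell-20$ entries. After a rotation, we may assume that $X=A$ or $X=B$.

For $v\in\psi^{-1}(X)$, let $\theta(v)$ be the entry that $\psi(v)$ represents. The map $\theta$ preserves both orders, and is defined on all but at most 20 entries. So it changes each position and each value by at most 20.

Call the isolated entries listed in (G3) if $X=A$, or in (G4) if $X=B$, the \emph{guards}. We claim that $\psi$ sends each guard $v$ to the point of $X$ that represents $v$. As the lists are spread, one of the following holds.
\begin{itemize}
\item The 81 entries within 40 of $v$ in position are all represented in $X$, with the same nominal abscissa.
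\item The 81 entries within 40 of $v$ in value are all represented in $X$, with the same nominal ordinate.
\end{itemize}
Assume the first, the second being symmetric. If $\psi(v)\notin X$, then on each side of $v$, within 20 positions, there is an entry that is sent into $X$. The images of these two entries under $\theta$ are within 40 positions of $v$. So $\psi(v)$ lies horizontally between two points of $X$ with the same nominal abscissa, which forces $\psi(v)\in X$. Hence $\theta(v)$ is defined, and $\theta(v)=v$ since $v$ is isolated. This proves the claim.

If $X=B$, then the guards force $\psi(\ell)$ to have nominal abscissa in $[-3,3]$ and to lie above all of $B$. This contradicts (c).

If $X=A$, then the guards force the nominal location of $\psi(r_j)$ to satisfy $-4\leq x\leq2$ and $|y|\leq3$. Also, $\psi(r_j)$ is to the right of $\psi(r_{j-1})$, which is the last point of $A$ with nominal abscissa $-4$. By (a), we get $\psi(r_j)\in Q$. But then the nominal location of $\psi(r_{j+1})$ satisfies $0\leq x\leq2$ and $y\geq3$. This contradicts (b).
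\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{mainthm}
All but a proportion $O(1/\ell)$ of the patterns $r$ of length $\ell$ have a frame of length $8\ell-7$ with the following property. For every non-monotone $r$-avoiding pattern $q$, every non-empty $r$-avoiding pattern $t$, and all $n,u\geq1$, we have
\[S_{n,r}\bigl(\fr{\fr q\ominus t}^u\bigr)=S_{n,r}\bigl(\fr q^{u+1}\ominus t\bigr),\]
and this equality is non-trivial.
\end{theorem}

\begin{proof}
By Lemma \ref{good}, we may assume that the four rotations of $r$ are good. The set $\Omega$ has a point near $(3,6)$, so $\omega$ is a frame by Lemmas \ref{lock} and \ref{avoid}. By (G1), every non-monotone pattern is rich. The equality now follows from Theorem \ref{framed}.

By (G1), $r$ is skew-indecomposable, so both patterns avoid $r$. We claim that $\omega$ cannot be split by $\oplus$ or by $\ominus$. Otherwise, after a rotation, some non-empty $Y\subseteq\Omega$ lies above and to the right of the origin and of all points of $\Omega\setminus Y$. The points near $(-3,6)$ and $(6,-3)$ are not in $Y$. So both nominal coordinates of a point of $Y$ are at least 6, and there is no such point.

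Therefore, the pattern on the left cannot be split by $\oplus$ or $\ominus$, while the pattern on the right can. No symmetry takes one to the other.
\end{proof}

Setting $q=213$ and $u=1$, we get one non-trivial pair of length $k$ for each non-empty $r$-avoiding permutation $t$ of length $k-16\ell+13$. This parallels the count in \cite{bona}, where (\ref{bona}) gives as many pairs of length $k$ as there are 132-avoiding permutations of length $k-2$.

\subsection{Patterns Without a Frame}
The bound $O(1/\ell)$ in Theorem \ref{mainthm} is best possible. We show this by a one-point extension argument of the kind used in \cite{aahp}.

\begin{proposition}
If $r=1\oplus\rho$, where $\rho$ is simple and $\rho_1>2$, then $r$ has no frame. These patterns form a proportion $(e^{-2}+o(1))/\ell$ of all patterns of length $\ell$.
\end{proposition}

\begin{proof}
The count follows from \cite{aak}. Note that $r$ has no interval of size two.

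Suppose that $\omega$ is a frame. As $\omega[\rho]$ avoids $r$, nothing in $\omega$ is to the left of and below the pointed entry. Color $\omega[21]$ black, let $ab$ be the inserted 21, and let $f$ be the entry following $b$. We will insert an entry $z$ between $a$ and $b$ in position without creating a copy of $r$.

If $f>a$, put $z$ immediately above $f$ in value. A copy of $r$ must use $z$. It cannot use $b$, since $b$ could only be its first entry. Then it cannot use $f$, since $zf$ would be an interval of the copy. Replacing $z$ by $f$ gives a copy of $r$ in $\omega[21]$, which is impossible.

If $f<b$, let $e$ be the entry immediately below $b$ in value, and put $z$ immediately below $e$. A copy of $r$ must start with $z$. It cannot use $b$, since $r_2>3$. It cannot use $f$ either, since $f<z$ if $f\neq e$, and $zf$ would be an interval of the copy if $f=e$. Again, $z$ can be replaced by $f$, which is impossible.

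So the new permutation avoids $r$. The closure of $\{a,b\}$ contains $z$, and hence it contains $f$ in the first case and $e$ in the second. Thus $\omega$ does not lock 21.
\end{proof}

\section{How Common Are the Equalities?}\label{common}
Let $a_k$ be the number of $r$-avoiding permutations of length $k$. The limit $L=\lim a_k^{1/k}$ exists and satisfies $a_k\leq L^k$ \cite{arratia}, and it is finite \cite{mt}.

\begin{theorem}\label{collapse}
Let $r=251364$, or let $r$ be a simple pattern whose four rotations are good. Then there is an $\varepsilon>0$ such that for all large $k$, the following hold.
\begin{enumerate}
\item All but a proportion $(1-\varepsilon)^k$ of the $r$-avoiding patterns of length $k$ are equipopular with at least $(1+\varepsilon)^k$ others.
\item These patterns fall into at most $(1-\varepsilon)^ka_k$ equipopularity classes.
\end{enumerate}
\end{theorem}

By Lemma \ref{good} and \cite{aak}, this covers all but a proportion $O(1/\ell)$ of the simple patterns of length $\ell$.

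\begin{proof}
Let $\sigma$ be the pointed pattern of Example \ref{small}, or the frame of Section \ref{generic}. In both cases $\sigma$ avoids $r$, is skew-indecomposable, and locks 12. The patterns $g=\sigma[12]\ominus\sigma$ and $g'=\sigma\ominus\sigma[12]$ are therefore distinct. Let $\gamma$ be their length.

The pointed entry of $\sigma$ is neither first nor last. So the closure of the inserted 12 stays between its two black neighbors in position, and every pointed pattern having $\sigma$ as an interval, with the same pointed entry, locks 12. By Lemma \ref{mult}, for every pointed pattern $\tau$,
\[P_{\tau[g]}=P_{\tau[\sigma\ominus\sigma]}\,P_{12}/P_1=P_{\tau[g']}.\]

Let $N(q)$ be the number of intervals of $q$ with pattern $g$. Sorting them by their first position modulo $\gamma$, we find at least $N(q)/\gamma$ disjoint ones. Any subset of these can be changed to $g'$. So the class of $q$ has at least $2^{N(q)/\gamma}$ members.

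We now show that $N(q)$ is usually large, following the idea of Kesten's pattern theorem \cite{kesten}. Let $\delta=\frac12(4L)^{-\gamma}$ and $m=\lfloor\delta k\rfloor$. Let $b_k$ be the number of $r$-avoiding $q$ of length $k$ with $N(q)<m$. Take such a $q$, and inflate any $m$ of its entries by $g$. As $r$ is simple, the result $q^*$ avoids $r$.

Each new block meets at most $2\gamma-1$ intervals of length $\gamma$, so $N(q^*)\leq2\gamma m$. We can recover $q$ and the chosen entries from $q^*$ and the set of new blocks. Hence
\[b_k\binom km\leq L^{k+\gamma m}\,4^{\gamma m}.\]
Since $\binom km\geq\delta^{-m}$, this gives $b_k\leq2^{-m}L^k$. All the other patterns lie in classes of size at least $2^{m/\gamma}$, so there are at most $b_k+2^{-m/\gamma}a_k$ classes. Both statements follow, because $a_k=L^{k-o(k)}$.
\end{proof}

\section{Further Directions}
We have not decided whether non-trivial equalities exist for \emph{every} pattern $r$ of length at least three. Up to symmetry, the shortest open cases are 1324, 1342, 1432, 2143 and 2413. Frames alone cannot settle the general question, since some patterns have none. Is there an $r$ for which the sequence $S_{n,r}(q)$ determines every $r$-avoiding $q$ up to symmetry?

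The proof of Theorem \ref{collapse} relies on the fact that, for simple $r$, any entry can be inflated. We do not know whether its conclusion holds for almost all patterns $r$, simple or not.

\begin{thebibliography}{99}
\bibitem{aisbett} N. Aisbett, A relation on 132-avoiding permutation patterns, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{17} (2015); arXiv:1305.5128.
\bibitem{aahp} M. H. Albert, M. D. Atkinson, C. Homberger, J. Pantone, Deflatability of permutation classes, \emph{Australas. J. Combin.} \textbf{64} (2016); arXiv:1409.5296.
\bibitem{aak} M. H. Albert, M. D. Atkinson, M. Klazar, The enumeration of simple permutations, \emph{J. Integer Seq.} \textbf{6} (2003), Article 03.4.4.
\bibitem{ahp} M. Albert, C. Homberger, J. Pantone, Equipopularity classes in the separable permutations, \emph{Electron. J. Combin.} \textbf{22} (2015); arXiv:1410.7312.
\bibitem{arratia} R. Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} \textbf{6} (1999), N1.
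\bibitem{bw} E. Babson, J. West, The permutations $123p_4\cdots p_m$ and $321p_4\cdots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} \textbf{16} (2000), 373--380.
\bibitem{absence} M. B\'ona, The absence of a pattern and the occurrences of another, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{12} (2010), no. 2, 89--102.
\bibitem{bona} M. B\'ona, Surprising symmetries in 132-avoiding permutations, arXiv:1202.2023.
\bibitem{chua} L. Chua, K. R. Sankar, Equipopularity classes of 132-avoiding permutations, \emph{Electron. J. Combin.} \textbf{21} (2014), no. 1, P1.59.
\bibitem{geneson} J. Geneson, Almost all permutation matrices have bounded saturation functions, \emph{Electron. J. Combin.} \textbf{28} (2021), no. 2, P2.16.
\bibitem{homberger} C. Homberger, Expected patterns in permutation classes, \emph{Electron. J. Combin.} \textbf{19} (2012); arXiv:1206.0320.
\bibitem{kesten} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} \textbf{4} (1963), 960--969.
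\bibitem{mt} A. Marcus, G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} \textbf{107} (2004), 153--160.
\bibitem{rudolph} K. Rudolph, Pattern popularity in 132-avoiding permutations, \emph{Electron. J. Combin.} \textbf{20} (2013), no. 1, P8.
\end{thebibliography}

\end{document}
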